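\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Fundamental graphs and degree-boundedness for polygon visibility graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every positive integer $t$, the $K_{t,t}$-subgraph-free visibility graphs of simple polygons have bounded average degree. This settles the Zarankiewicz problem for polygon visibility graphs. Our bound is $O(t\alpha(t)^2)$, where $\alpha$ is the inverse Ackermann function, and it is optimal up to the factor $\alpha(t)^2$.

The proof also shows that an $n$-vertex $K_{t,t}$-free curve pseudo-visibility graph has $O(tn\alpha(n)^2)$ edges, which is within a factor $\alpha(n)$ of the known lower bound.
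\end{abstract}

\section{Introduction}

The subject of this paper is the Zarankiewicz problem for visibility in polygons. The \emph{visibility graph} of a simple polygon has the corners of the polygon as its vertices, and two corners are adjacent when the segment between them avoids the exterior. A graph is \emph{$K_{t,t}$-free} if none of its subgraphs, induced or not, is isomorphic to $K_{t,t}$. We write $\alpha$ for the inverse Ackermann function (see Section~\ref{sec:cross}), and all implied constants are absolute. We prove the following.

\begin{theorem}\label{main}
Every $K_{t,t}$-free visibility graph of a simple polygon has average degree $O(t\alpha(t)^2)$.
\end{theorem}

The factor $t$ cannot be improved. For $t\ge3$ and $n\ge2t$, take a nearly flat reflex chain with $n-t+1$ corners, and close it up with $t-1$ corners in convex position far above it. The visibility graph is a path completely joined to $K_{t-1}$. It is $K_{t,t}$-free and has average degree at least $t-1$.

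A class of graphs is \emph{degree-bounded} if, for each $t$, its $K_{t,t}$-free members have bounded average degree. Many geometric classes have this property, including string graphs \cite{FP}; see the survey of Du and McCarty \cite{DM}, and see \cite{HMST} for the dependence on $t$. The question of whether polygon visibility graphs are degree-bounded comes from that survey and was taken up by Ackerman and Keszegh \cite{AK}. They proved a linear bound on the number of edges for star-shaped polygons and for monotone polygons. For general polygons they proved a bound that is quasi-linear but still superlinear. To our knowledge this was the best bound known. Theorem~\ref{main} answers the question for all simple polygons.

\emph{Curve pseudo-visibility graphs} form a wider, hereditary class. Here the vertices are any finitely many points on a Jordan curve, and the lines of sight follow an arrangement of pseudolines; see \cite{DKMW}. Ackerman and Keszegh \cite{AK} showed that this class is not degree-bounded: for a fixed $t$, it has $K_{t,t}$-free members with $n$ vertices and $\Omega(n\alpha(n))$ edges. Their upper bound was $O(n\log n)$ for each fixed $t$. One of the steps towards Theorem~\ref{main} nearly closes this gap.

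\begin{theorem}\label{curve}
Every $n$-vertex $K_{t,t}$-free curve pseudo-visibility graph has average degree $O(t\alpha(n)^2)$.
\end{theorem}

One step of our proof resembles the method by which Campbell, Davies, and Hickingbotham \cite{CDH} proved degree-boundedness for classes with an excluded bipartite pivot-minor. They partition the vertices so that each pair of parts induces the fundamental graph of a graph, or the bipartite complement of one. They bound the fundamental graphs by looking at a leaf of the spanning tree, and then add up over all pairs. Their partition is supplied by matroid structure theory. In a visibility graph, it turns out that \emph{any} partition of the boundary into intervals will do: once a few edges are set aside, each pair of intervals induces a fundamental graph. The difficulty here is that the number of parts is unbounded, so we cannot afford to pay for each vertex once per part.

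The proof has three stages. In Section~\ref{sec:fun}, we carry out a count over pairs of parts, at a cost of only $O(t^2)$ for each pair. In Section~\ref{sec:cross}, we use this to bound the number of edges between the parts whenever the parts admit no large family of pairwise crossing edges. Theorem~\ref{curve} follows at this point. In Section~\ref{sec:poly}, we decompose a polygon into pieces of this kind with linear total size, which gives Theorem~\ref{main}. Section~\ref{sec:open} lists some questions that remain.

\section{Fundamental graphs}\label{sec:fun}

All of our graphs are \emph{ordered}, meaning that their vertices are numbered $1,\dots,n$. We use interval notation for sets of vertices, and we also read the numbering cyclically. For distinct vertices $a,b$, the \emph{arc from $a$ to $b$} consists of the vertices met when moving forwards cyclically from $a$ to $b$. An edge \emph{jumps} an interior vertex $c$ of an arc if its ends lie on the arc, one on each side of $c$. An arc is \emph{bridged} if it has an interior vertex and every interior vertex is jumped.

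We call an ordered graph \emph{taut} if two vertices are adjacent whenever both arcs between them are bridged. This depends only on the cyclic order, and it is preserved by reversing the order. It also passes to induced subgraphs. Indeed, on an arc that is bridged in an induced subgraph, a deleted vertex is jumped by any edge that jumps a nearest retained interior vertex on one of its sides. An \emph{ordered hole} is an induced cycle of length at least four that visits its vertices in their cyclic order.

The next theorem is the only geometric fact about visibility that we need. For polygons, conditions of this kind go back to Ghosh \cite{Ghosh}.

\begin{theorem}[Davies, Krawczyk, McCarty, and Walczak \cite{DKMW}]\label{DKMW}
Every curve pseudo-visibility graph, and in particular every polygon visibility graph, is taut and has no ordered hole when its vertices are ordered along the boundary.
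\end{theorem}

In \cite{DKMW} the first condition is called $\mathcal H$-freeness. It says that there are no non-adjacent $a,b$ with a \emph{crossing sequence} along each of the two arcs between them. A crossing sequence is a sequence of edges on the arc, the first starting at its first vertex and the last ending at its last vertex, in which each edge crosses the next and starts before it. Every bridged arc has one. Begin with the furthest-reaching edge that jumps the first interior vertex, and repeatedly add the furthest-reaching edge that jumps the far end of the previous edge.

We usually apply tautness in the following form.

\begin{lemma}\label{lem:corner}
Let $p<q<r<s$ be vertices of a taut graph such that $pr$ and $qs$ are edges. If $p$ has a neighbour after $s$, and $s$ has a neighbour before $p$, then $ps$ is an edge.
\end{lemma}

\begin{proof}
The edges $pr$ and $qs$ bridge the arc from $p$ to $s$. The two other edges in the hypothesis bridge the arc from $s$ to $p$.
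\end{proof}

A \emph{grid intersection graph} is the intersection graph of a set of pairwise disjoint horizontal segments and a set of pairwise disjoint vertical segments.

\begin{theorem}[Chalermsook, Orgo, and Zarsav \cite{COZ}]\label{grid}
There is a constant $\gamma\ge1$ such that every $N$-vertex $K_{t,t}$-free grid intersection graph has at most $\gamma tN$ edges.
\end{theorem}

\begin{lemma}\label{lem:cut}
Let $X$ be an interval in a taut $K_{t,t}$-free graph, let $U\subseteq X$, and let $W$ be a set of vertices disjoint from $X$. Then there are at most $\gamma t(|U|+|W|)$ edges between $U$ and $W$.
\end{lemma}

\begin{proof}
Rotate the numbering so that $X$ comes first, and ignore vertices that have no neighbour on the other side of the cut. Represent $a\in X$ by the horizontal segment at height $a$ running from its first to its last neighbour outside $X$. Represent $b\notin X$ by the vertical segment at abscissa $b$ running from its first to its last neighbour in $X$. Lengthen all segments slightly.

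If $ab$ is an edge, then the two segments meet. Suppose that they meet and $ab$ is not an edge. Then $a$ has neighbours $r<b<r'$ outside $X$, and $b$ has neighbours $q'<a<q$ in $X$. As $q<r$, this contradicts Lemma~\ref{lem:corner}. So the edges between $U$ and $W$ form a grid intersection graph, and Theorem~\ref{grid} applies.
\end{proof}

Halving the vertex set repeatedly and applying Lemma~\ref{lem:cut} already gives $O(tn\log n)$ edges, which is the order of the bound in \cite{AK}. To do better, we turn to fundamental graphs.

Given a spanning tree $T$ of a multigraph, the \emph{fundamental graph} joins each non-tree edge to the edges of $T$ on the cycle that it closes. We only need the case in which $T$ is a path and every non-tree edge is incident with its first vertex. This yields exactly the \emph{nested} bipartite graphs $(U,W)$: those in which $U$ can be ordered so that the neighbourhood of each vertex of $W$ is an initial segment. The leaf argument of \cite{CDH} rests on the fact that long tree paths from a common leaf share their first edges. For nested graphs the same fact gives a small vertex cover.

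\begin{lemma}\label{lem:nested}
Every $K_{t,t}$-free nested bipartite graph has a vertex cover of size less than $2t$.
\end{lemma}

\begin{proof}
Take the first $t$ vertices of $U$, or all of $U$ if it is smaller. A vertex of $W$ with any other neighbour is adjacent to all $t$ of them. There are fewer than $t$ such vertices, and we add them to the cover.
\end{proof}

When the vertex set is partitioned into intervals, we call the parts \emph{blocks}. The \emph{quotient} is the ordered graph on the blocks in which two blocks are adjacent if some edge joins them. The following theorem is our counterpart of the count over pairs of parts in \cite{CDH}.

\begin{theorem}\label{thm:blocks}
Let $G$ be an $n$-vertex taut $K_{t,t}$-free graph, partitioned into blocks with quotient $F$. Then at most $\gamma t(4n+2t|E(F)|)$ edges of $G$ join different blocks.
\end{theorem}

\begin{proof}
For each block $Z$, we construct a set $Q_Z$ disjoint from $Z$ so that every edge between different blocks joins some $Z$ to $Q_Z$. First, consider a vertex $u$. Among the blocks after its own that contain a neighbour of $u$, take the first and the last. Among the blocks before its own that contain a neighbour of $u$, take the first. Put $u$ in $Q_Z$ for each of these at most three blocks $Z$.

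Now let $X<Y$ be adjacent in $F$. Let $U$ be the set of vertices of $X$ that have a neighbour strictly between $X$ and $Y$ and also a neighbour after $Y$. Let $W$ be the set of vertices of $Y$ that have a neighbour before $X$. Every edge between $X$ and $Y$ is already accounted for unless it joins $U$ to $W$.

The bipartite graph between $U$ and $W$ is nested. To see this, let $u<u'$ be in $U$ and let $v\in W$ be adjacent to $u'$. If $r$ is a neighbour of $u$ between $X$ and $Y$, then Lemma~\ref{lem:corner} applied to $u<u'<r<v$ shows that $uv$ is an edge. Take the vertex cover given by Lemma~\ref{lem:nested}, and add its vertices in $X$ to $Q_Y$ and its vertices in $Y$ to $Q_X$.

In total $\sum_Z|Q_Z|\le3n+2t|E(F)|$. Applying Lemma~\ref{lem:cut} to each pair $(Z,Q_Z)$ finishes the proof.
\end{proof}

\section{Quotients with few crossing edges}\label{sec:cross}

Edges $u_1v_1,\dots,u_kv_k$ of an ordered graph \emph{pairwise cross} if they can be labelled so that $u_1<\dots<u_k<v_1<\dots<v_k$. In this section we bound the number of edges between blocks when the quotient has no large family of such edges (see Theorem~\ref{thm:cross}). We use the following classical result.

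\begin{theorem}[Capoyleas and Pach \cite{CP}]\label{CP}
For $k\ge2$, an $N$-vertex ordered graph without $k$ pairwise crossing edges has at most $2(k-1)N$ edges.
\end{theorem}

We begin with two local estimates, which share a setting. The graph is taut and $K_{t,t}$-free, $Z$ is an interval that is divided into $r$ intervals called \emph{pieces}, $U$ is a subset of $Z$, and $W$ is a set of vertices. For $v\in W$ and a piece $X$, put
\[
d(v,X)=\min\{t,\ |N(v)\cap U\cap X|\}.
\]

\begin{lemma}\label{lem:out}
Suppose that $W$ lies after $Z$ and that each vertex of $U$ has a neighbour after all of $W$.
\begin{enumerate}
\item[(i)] The sum of $d(v,X)$, over all pairs such that $v$ has neighbours in $Z$ both before and after $X$, is at most $\gamma t(|W|+tr)$.
\item[(ii)] Suppose also that each vertex of $W$ has a neighbour before $Z$. Then for each piece $X$, fewer than $t$ vertices of $W$ have both a neighbour in $X$ and at least $t$ neighbours in $U$ before $X$.
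\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $f(u)$ be the first neighbour of $u\in U$ in $W$, or $\infty$ if there is none. Let $v$ have neighbours in $Z$ on both sides of $X$. By Lemma~\ref{lem:corner}, a vertex $u\in U\cap X$ is adjacent to $v$ if and only if $f(u)\le v$. So once again we have a nested graph. Let $U_X$ consist of $t$ vertices of $U\cap X$ with the smallest values of $f$, or all of $U\cap X$ if it is smaller. Then $d(v,X)=|N(v)\cap U_X|$. Now apply Lemma~\ref{lem:cut} to $\bigcup_XU_X$ and $W$.

For (ii), let $v_0$ be the first such vertex of $W$, and let $p\in U$ be a neighbour of $v_0$ before $X$. Any other such vertex $v$ has a neighbour $q\in X$, and Lemma~\ref{lem:corner} applied to $p<q<v_0<v$ shows that $pv$ is an edge. There are at least $t$ choices of $p$, so there are fewer than $t$ such vertices in all.
\end{proof}

\begin{lemma}\label{lem:in}
Suppose that $W\subseteq Z$, that each vertex of $U$ has a neighbour after $Z$, and that each vertex of $W$ has a neighbour before $Z$. Then the sum of $d(v,X)$, over all pairs such that $X$ lies entirely before $v$, is at most $6t(|W|+\min\{|U|,tr\})$.
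\end{lemma}

\begin{proof}
Form an ordered graph as follows. Its vertices are those of $W$ together with, for each piece $X$, new vertices $X_i$ for $1\le i\le\min\{t,|U\cap X|\}$, placed immediately after $X$. Join $X_i$ to $v\in W$ if $X$ lies before $v$ and $d(v,X)\ge i$. The sum in question is the number of edges of this graph. By Theorem~\ref{CP}, it is enough to show that no $3t$ of its edges pairwise cross.

Suppose that $x_1v_1,\dots,x_{3t}v_{3t}$ do, with $x_1<\dots<x_{3t}<v_1<\dots<v_{3t}$. If exactly $j\ge1$ of $x_1,\dots,x_t$ belong to a piece $X$, then one of them has index at least $j$, so one of $v_1,\dots,v_t$ has at least $j$ neighbours in $U\cap X$. Thus the pieces of $x_1,\dots,x_t$ contain a set $P$ of $t$ vertices of $U$, each adjacent to one of $v_1,\dots,v_t$.

Let $p\in P$ be adjacent to $v_i$, where $i\le t$, and let $l>2t$. The vertex $v_l$ has a neighbour $q$ in the piece of $x_l$. Since at most $t$ new vertices belong to any piece, this piece comes after that of $p$. Hence $p<q<v_i<v_l$, and $pv_l$ is an edge by Lemma~\ref{lem:corner}. So $P$ and $\{v_{2t+1},\dots,v_{3t}\}$ form a $K_{t,t}$, a contradiction.
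\end{proof}

Let $A_0(a)=a+1$, and for $k\ge1$ let $A_k(a)$ be the result of applying $A_{k-1}$ to $a$ exactly $a+2$ times. We define $\alpha(x)$ as the least $k\ge1$ with $A_k(0)\ge x$. This agrees with the usual inverse Ackermann function up to an additive constant. Since $A_{k+1}(0)\ge2A_k(0)$ for $k\ge1$, we have $\alpha(4x)\le\alpha(x)+2$.

The next lemma handles an arbitrary partition. Its proof adapts the multi-scale counting that Hart and Sharir \cite{HS} introduced for Davenport--Schinzel sequences.

\begin{lemma}\label{lem:ack}
Let $G$ be an $n$-vertex taut $K_{t,t}$-free graph, partitioned into $m$ blocks. Then $O(t(n+tm)\alpha(m)^2)$ edges of $G$ join different blocks.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$. Put $k=\alpha(m)$ and $N=n+tm$. Add empty blocks so that there are $2^h<2m$ blocks. For $0\le a\le h$, divide the blocks into consecutive runs of $2^a$, and call the union of a run an \emph{$a$-interval}.

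If $u$ has a later neighbour outside its block, let $h^+(u)$ be the largest $a$ such that $u$ has a later neighbour outside its $a$-interval. Define $h^-(u)$ in the same way using earlier neighbours. These values lie in $\{0,\dots,h-1\}$, and both $h^+(u)$ and $h^-(v)$ are defined for every edge $uv$ with $u<v$ that joins different blocks.

If $h^+(u)=h^-(v)=a$, then $u$ and $v$ lie in the first and second half of the same $(a+1)$-interval. Applying Lemma~\ref{lem:cut} to each such pair of halves, using only the vertices of height $a$, shows that there are at most $2\gamma tn$ of these edges. By symmetry, it remains to count the edges with $h^+(u)>h^-(v)$.

\medskip\noindent\emph{Ranges of heights.}
We construct partitions $\cR_0,\dots,\cR_k$ of $\{0,\dots,h-1\}$ into intervals, called \emph{ranges}. Start with the single range $[0,A_k(0))$. Repeatedly split each range $[a,A_i(a))$ into the $a+2$ ranges between successive iterates of $A_{i-1}$. Finally discard all numbers that are at least $h$; note that $h\le m\le A_k(0)$. Then $\cR_0$ has one range, $\cR_k$ consists of singletons, and a range of $\cR_{j-1}$ with minimum $a$ is the union of at most $a+2$ ranges of $\cR_j$.

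For a range $R$, an \emph{$R$-interval} means a $(\min R)$-interval. Let $U_R$ be the set of vertices $u$ with $h^+(u)>\max R$. From now on, $v$ denotes a vertex for which $h^-(v)$ is defined, and $R_j(v)$ is the range of $\cR_j$ containing $h^-(v)$. The definitions give two facts about any range $R$ containing $h^-(v)$.
\begin{enumerate}
\item[(a)] The vertex $v$ has a neighbour before its own $R$-interval.
\item[(b)] If an $R$-interval $Z$ contains $v$ or an earlier neighbour of $v$, then $v$ lies in the $(\max R+1)$-interval containing $Z$. Every vertex of $U_R\cap Z$ has a neighbour after that interval.
\end{enumerate}

\noindent\emph{Live intervals.}
For $j=k,k-1,\dots,0$, we define a set $\cL_j(v)$ of $R_j(v)$-intervals. Each of them will contain $v$ or an earlier neighbour of $v$. One will contain $v$, and one will contain the first neighbour of $v$; these two are different by (a). Let $\cL_k(v)$ consist of the two halves of the $(h^-(v)+1)$-interval containing $v$. Together they contain all earlier neighbours of $v$.

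Step $j$ produces $\cL_{j-1}(v)$ from $\cL_j(v)$. Let $R=R_j(v)$ and $Z\in\cL_j(v)$. Take the $R_{j-1}(v)$-intervals inside $Z$ as pieces, and take $U=U_R\cap Z$. Call a piece $X$ \emph{full} if $d(v,X)=t$. We keep some of the pieces, according to the following rules.
\begin{enumerate}
\item If $v\in Z$, keep the piece containing $v$ and the full pieces before it.
\item If $Z$ contains the first neighbour of $v$, keep the first and the last piece that contain a neighbour of $v$, and the full pieces between them.
\item Otherwise, $Z$ lies strictly between $v$ and its first neighbour. If $v$ has fewer than $t$ neighbours in $U$, keep nothing. If it has at least $t$, keep the piece containing the $t$-th of them and every later piece containing a neighbour of $v$.
\end{enumerate}
The pieces that are kept form $\cL_{j-1}(v)$. An edge $uv$ with $u<v$ and $u\in U$ is \emph{lost} at step $j$ if the piece containing $u$ is not kept.

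Let $\lambda_j=\sum_v|\cL_j(v)|$. To analyse step $j$, we treat together all vertices $v$ that apply the same rule to the same pair $(R,Z)$, and we let $W$ be the set of these vertices. Over all pairs $(R,Z)$ with $R\in\cR_j$, the total number of pieces is at most
\[
\sum_{R'\in\cR_{j-1}}(\min R'+2)\,2^{h-\min R'}\le2^h\sum_{a\ge0}(a+2)2^{-a}\le12m.
\]
By (a) and (b), Lemma~\ref{lem:in} applies to Rule~1, Lemma~\ref{lem:out}(i) applies to Rule~2, and Lemma~\ref{lem:out}(ii) applies to Rule~3.

Each $v$ uses Rules~1 and~2 once each. So the values $d(v,X)$ sum to $O(tN)$ over the pieces before $v$ in Rule~1 and the pieces strictly between the first and the last in Rule~2. A full piece contributes $t$ to this sum, and any other piece contributes the number of edges lost in it. Hence these two rules keep $O(N)$ pieces and lose $O(tN)$ edges in total. Each use of Rule~3 loses fewer than $t$ edges. Apart from one piece per use, Rule~3 keeps at most $12tm$ pieces in total.

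Therefore $\lambda_{j-1}\le\lambda_j+O(N)$, and at most $t\lambda_j+O(tN)$ edges are lost at step $j$. As $\lambda_k\le2n$, we have $\lambda_j=O(kN)$ for all $j$, and $O(tk^2N)$ edges are lost altogether.

\medskip\noindent\emph{The remaining edges.}
Let $uv$ be an edge with $u<v$ and $h^+(u)>h^-(v)$ that is never lost. Let $j$ be the largest index with $h^+(u)\in R_j(v)$. For every $i>j$ we have $u\in U_{R_i(v)}$. Since $uv$ was not lost at steps $k,\dots,j+1$, the vertex $u$ lies in some $X\in\cL_j(v)$.

Fix $j$. For $R\in\cR_j$ and an $R$-interval $X$, let $X'$ be the set of $u\in X$ with $h^+(u)\in R$. To count the edges with $v\notin X$, apply Lemma~\ref{lem:cut} to $X'$ and the vertices $v\notin X$ with $R_j(v)=R$ and $X\in\cL_j(v)$. Summed over $R$ and $X$, this gives at most $\gamma t(n+\lambda_j)$ edges.

To count the edges with $v\in X$, note that each vertex of $X'$ has a neighbour after $X$, and that each $v\in X$ with $h^-(v)\in R$ has a neighbour before $X$. So Lemma~\ref{lem:in} applies with single vertices as the pieces. Summed over $R$ and $X$, it gives at most $12tn$ edges. Adding over all $j$ gives $O(tk^2N)$ edges, as required.
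\end{proof}

We can now combine Lemma~\ref{lem:ack}, used on short runs of blocks, with Theorem~\ref{thm:blocks}, used between the runs.

\begin{theorem}\label{thm:cross}
Let $k\ge2$, and let $G$ be an $n$-vertex taut $K_{t,t}$-free graph. If $G$ is partitioned into blocks and the quotient has no $k$ pairwise crossing edges, then $O(tn\alpha(k)^2)$ edges of $G$ join different blocks.
\end{theorem}

\begin{proof}
We may assume that $n>t$. Starting from the blocks, merge two consecutive parts as long as some two have at most $t$ vertices between them. Each resulting part is a block or has at most $t$ vertices, so at most $tn$ of the edges being counted lie inside parts. Any two consecutive parts have more than $t$ vertices together, so the number $m$ of parts is at most $3n/t$.

Divide the parts into $g=\lceil m/k\rceil$ runs of at most $k$ consecutive parts. By Lemma~\ref{lem:ack} applied to each run, the number of edges joining different parts of the same run is $O(t(n+tm)\alpha(k)^2)=O(tn\alpha(k)^2)$.

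If $g=1$ we are done, so suppose that $g\ge2$. Then $g\le2m/k$. Let $F$ be the quotient on the runs. Pairwise crossing edges of $F$ lift to pairwise crossing edges of the original quotient, so Theorem~\ref{CP} gives $|E(F)|\le2kg\le12n/t$. By Theorem~\ref{thm:blocks}, $O(tn)$ edges join different runs.
\end{proof}

Theorem~\ref{curve} follows from Theorems~\ref{DKMW} and~\ref{thm:cross} by taking single vertices as the blocks and $k=n$.

\section{Polygons}\label{sec:poly}

A polygon visibility graph has one more property: consecutive corners see each other. Call an ordered graph on $n\ge3$ vertices \emph{polygonal} if it is taut, has no ordered hole, and has an edge between every two cyclically consecutive vertices. By Theorem~\ref{DKMW}, Theorem~\ref{main} is a special case of the following result.

\begin{theorem}\label{thm:poly}
Every $n$-vertex $K_{t,t}$-free polygonal graph has $O(tn\alpha(t)^2)$ edges.
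\end{theorem}

We use a combinatorial form of Suri's window partition of a polygon \cite{Suri}. It is modelled on the decomposition used for colouring in \cite{DKMW}. For the rest of this section, $G$ is a polygonal graph.

A \emph{pocket} is an interval $Z=[x,y]$ such that $xy$ is an edge and $y\ge x+2$. A vertex $u\in Z$ is
\begin{itemize}
\item \emph{left-open} if, for every $c\in[x,u)$, some vertex of $(c,u]$ has a neighbour outside $[c,y)$;
\item \emph{right-open} if, for every $c\in(u,y]$, some vertex of $[u,c)$ has a neighbour outside $(x,c]$.
\end{itemize}
Neighbours are taken in all of $G$. Let $S(Z)$ be the set of vertices that are both left-open and right-open. Informally, these are the vertices that can be seen from the mouth $xy$ of the pocket.

\begin{lemma}\label{lem:open}
Let $Z=[x,y]$ be a pocket.
\begin{enumerate}
\item[(i)] $S(Z)$ contains $x$, $y$, at least one interior vertex of $Z$, and every interior vertex of $Z$ that has a neighbour outside $Z$.
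\item[(ii)] If $u<v$ are in $S(Z)$ and the arc from $u$ to $v$ is bridged, then $uv$ is an edge.
\item[(iii)] Consecutive members of $S(Z)$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the vertex $x$ is vacuously left-open. The vertex $y$ is left-open by the edge $yx$ when $c>x$, and by the edge from $y-1$ to $y$ when $c=x$. By symmetry, both are right-open. An interior vertex with a neighbour outside $Z$ is clearly in $S(Z)$, and so is an interior vertex adjacent to both $x$ and $y$. To find one of the latter, take a shortest increasing path from $x$ to $y$ other than the edge $xy$. With $xy$ it forms an induced cycle in cyclic order, which must be a triangle.

For (ii), consider the arc from $v$ to $u$. If it has no interior vertex, then $u$ and $v$ are cyclically consecutive and hence adjacent. Otherwise let $c$ be an interior vertex. If $c\notin Z$, then $yx$ jumps $c$. If $c\in[x,u)$, then some edge joins $(c,u]$ to a vertex outside $[c,y)$. That vertex comes before $c$ on the arc, so the edge jumps $c$. The case $c\in(v,y]$ is symmetric. Thus both arcs are bridged, and $uv$ is an edge.

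For (iii), we first show that consecutive left-open vertices $p<p'$ are adjacent. Suppose not, so that $p'\ge p+2$. Let $B$ be the set of vertices outside $[p,y)$. No vertex $u\in(p,p')$ has a neighbour in $B$. Indeed, such a neighbour would verify that $u$ is left-open for all $c\in[p,u)$, while the fact that $p$ is left-open deals with $c<p$. In particular $p'\ne y$, since $y\in B$ is adjacent to $y-1$. Taking $c=p$ in the definition for $p'$ now shows that $p'$ has a neighbour in $B$.

Let $q$ be the neighbour of $p'$ in $B$ that comes last on the arc from $y$ to $p$. Take a shortest path from $q$ to $p$ that moves forwards along this arc, then a shortest increasing path from $p$ to $p'$, and then the edge $p'q$. This cycle is in cyclic order and has length at least four. Neither path has a chord. No edge joins $B$ to $(p,p')$, and by the choice of $q$, the only neighbour of $p'$ on the first path is $q$. So the cycle is an ordered hole, a contradiction. By symmetry, consecutive right-open vertices are adjacent as well.

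Now let $s<s'$ be consecutive in $S(Z)$. We may assume that $s'\ge s+2$. The left-open vertices in $[s,s']$ form an increasing path from $s$ to $s'$, and so do the right-open ones. Each vertex of $(s,s')$ is missed by one of these paths, and so is jumped by one of its edges. Hence $ss'$ is an edge by (ii).
\end{proof}

The \emph{cells} of a pocket $Z$ are the single vertices of $S(Z)$ and the non-empty open intervals between consecutive members of $S(Z)$.

\begin{lemma}\label{lem:cells}
If $G$ is $K_{t,t}$-free and $Z$ is a pocket, then there are no $4t$ pairwise crossing edges whose ends lie in $8t$ different cells of $Z$.
\end{lemma}

\begin{proof}
Suppose that $u_1v_1,\dots,u_{4t}v_{4t}$ are such edges, with $u_1<\dots<u_{4t}<v_1<\dots<v_{4t}$. Let $a_i$ be the last vertex of $S(Z)$ with $a_i\le u_i$, and let $b_j$ be the first vertex of $S(Z)$ with $b_j\ge v_j$.

We claim that $a_ib_j$ is an edge whenever $i<j$. The edges $u_iv_i$ and $u_jv_j$ together jump every vertex of $(u_i,v_j)$. If $a_i<u_i$, then by Lemma~\ref{lem:open}(iii), an edge from $a_i$ to the next member of $S(Z)$ jumps every vertex of $(a_i,u_i]$. Its far end is at most $v_j$, because $v_j$ lies in a later cell than $u_i$. In the same way, every vertex of $[v_j,b_j)$ is jumped. So the arc from $a_i$ to $b_j$ is bridged, and the claim follows from Lemma~\ref{lem:open}(ii).

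Only two cells can give rise to the same $a_i$, and likewise for $b_j$. Hence $a_1,a_3,\dots,a_{2t-1}$ and $b_{2t+2},b_{2t+4},\dots,b_{4t}$ are distinct. They form a $K_{t,t}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We build a rooted tree of pockets. The root is $[1,n]$. The children of a pocket $Z$ are the intervals $[s,s']$ such that $s<s'$ are consecutive in $S(Z)$ and $s'\ge s+2$. By Lemma~\ref{lem:open}, these are pockets properly contained in $Z$.

Let $I(Z)$ be the set of interior vertices of $Z$ that lie in $S(Z)$. The sets $I(Z)$ are non-empty and they partition $[2,n-1]$, so the tree has fewer than $n$ pockets. Let $D(Z)$ consist of the two ends of $Z$, the set $I(Z)$, and the sets $I(Z')$ for the children $Z'$ of $Z$. Then
\[
\sum_Z|D(Z)|\le4n.
\]

Assign each edge to a lowest pocket $Z$ of the tree that contains both of its ends. These ends do not lie in a common child of $Z$, so they lie in different cells of $Z$. We claim that they also lie in $D(Z)$. An end that is not in $S(Z)$ is an interior vertex of some child $Z'$. The other end lies outside $Z'$, so the first lies in $I(Z')$ by Lemma~\ref{lem:open}(i). This proves the claim.

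The graph $G[D(Z)]$ is taut and $K_{t,t}$-free, and the cells of $Z$ partition it into blocks. By Lemma~\ref{lem:cells}, the quotient has no $4t$ pairwise crossing edges. By Theorem~\ref{thm:cross}, the number of edges assigned to $Z$ is therefore $O(t|D(Z)|\alpha(4t)^2)$. Summing over $Z$ completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{main} gives the correct order in the number of vertices, but we have not determined the exact order in $t$.

\begin{problem}\label{linear}
Does every $K_{t,t}$-free visibility graph of a simple polygon have average degree $O(t)$?
\end{problem}

The factor $\alpha(t)^2$ enters only when Lemma~\ref{lem:ack} is applied to runs of at most $4t$ blocks. For general taut graphs, that lemma cannot hold without some unbounded factor, by the construction of Ackerman and Keszegh \cite{AK}. A positive answer to Problem~\ref{linear} would therefore need a different treatment of these runs, perhaps one that uses the straightness of the lines of sight.

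For curves, a single factor of $\alpha(n)$ separates Theorem~\ref{curve} from the lower bound.

\begin{problem}
For large fixed $t$, is the maximum number of edges in an $n$-vertex $K_{t,t}$-free curve pseudo-visibility graph of order $n\alpha(n)$, of order $n\alpha(n)^2$, or in between?
\end{problem}

The square arises because Rule~3 may lose up to $t-1$ edges in every live interval at every step. It need not be an artefact of the proof, since the same extra factor occurs for some doubled variants of Davenport--Schinzel sequences \cite{Pettie}.

\end{document}
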